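\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\ray}{\mathbf{r}}
\newcommand{\geo}{\mathbf{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\I}{i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Weil--Petersson limit sets of maximal dimension]
{Weil--Petersson geodesics with limit sets of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every surface of genus $g$ with $p$ punctures and $3g-3+p\geq 2$, we construct a recurrent Weil--Petersson geodesic ray whose limit set in the Thurston boundary is a simplex of dimension $3g-4+p$. No Weil--Petersson ray has a limit set of larger dimension.
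\end{abstract}

\maketitle

\section{Introduction}

The Weil--Petersson metric on the Teichm\"uller space $\calT(S)$ is negatively curved, but it is incomplete, and its visual sphere is not a natural boundary for the action of the mapping class group \cite{Bro}. Thurston's sphere $\PML(S)$ of projective measured laminations is such a boundary, so one would like to know how Weil--Petersson rays approach it. The \emph{limit set} of a ray is the set of its accumulation points in $\PML(S)$.

For the Teichm\"uller metric this subject is well developed. Masur \cite{Mas82} proved that a ray converges when its vertical foliation is uniquely ergodic. Lenzhen \cite{Len} found a ray that does not converge, and further one-dimensional limit sets appear in \cite{LLR,CMW,BLMR1}. Masur asked whether limit sets of higher dimension exist, and Lenzhen, Modami and Rafi \cite{LMR} produced a $d$-dimensional simplex in genus $d+1$.

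Less is known for the Weil--Petersson metric, whose geodesics have no explicit description. Brock, Masur and Minsky \cite{BMM} attached an ending lamination to every ray. Brock and Modami \cite{BM} showed that it can fail to be uniquely ergodic even if the ray is \emph{recurrent}, that is, returns to a fixed compact subset of moduli space at arbitrarily late times. Brock, Leininger, Modami and Rafi proved that a ray with a minimal, filling and uniquely ergodic ending lamination converges, and they constructed rays whose limit set is a circle \cite{BLMR2}. They also gave one-dimensional examples with non-minimal ending laminations \cite{BLMR3}. To our knowledge it has remained open whether a Weil--Petersson limit set can have dimension greater than one. We determine the largest possible dimension for every surface.

Throughout, $S$ has genus $g$ and $p$ punctures, and $\xi=3g-3+p\geq 2$.

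\begin{theorem}\label{Thm:Dim}
The maximal dimension of the limit set in $\PML(S)$ of a Weil--Petersson geodesic ray is $\xi-1=3g-4+p$.
\end{theorem}

The rays are built as follows. We fix two pants decompositions $P$ and $Q$ whose intersection matrix is triangular and whose curves are all preserved by one reflection of $S$. Let $\sigma$ be the geodesic in the Weil--Petersson completion that joins the noded surface in which $P$ is pinched to the one in which $Q$ is pinched, and let $m$ be its midpoint. For $n\in\NN^\xi$ let $T_P^n$ and $T_Q^n$ be the multitwists about $P$ and $Q$ with exponents $n$. Given vectors $n^1,n^2,\ldots\in\NN^\xi$ with large entries, there is a ray $\ray$ that starts at $m$ and passes close to each of the points
\[
T_Q^{n^1}m,\qquad T_Q^{n^1}T_P^{n^2}m,\qquad T_Q^{n^1}T_P^{n^2}T_Q^{n^3}m,\qquad\ldots
\]
In moduli space it runs back and forth near the image of $\sigma$. The upper bound in Theorem~\ref{Thm:Dim} is a short convexity argument, and the lower bound comes from the next statement.

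\begin{theorem}\label{Thm:Ex}
The exponents $n^k$ can be chosen so that $\ray$ is recurrent, its ending lamination is minimal and filling and carries exactly $\xi$ projectively distinct ergodic measures $\nu_1,\ldots,\nu_\xi$, and the limit set of $\ray$ is the whole simplex spanned by $\nu_1,\ldots,\nu_\xi$.
\end{theorem}

By contrast, a recurrent Teichm\"uller ray always converges \cite{Mas82,Mas92}.

The plan of the proof is taken from \cite{LMR}. There, some continued fraction coefficients force several disjoint curves to be short at the same time, and others make the contributions of these curves to hyperbolic length run through a dense set of ratios. Our twist exponents are divided in the same way. What has to be new is the control of time. In \cite{LMR} the curves lie on separate flat tori, and the times at which they are shortest are given by a formula. Here they form a pants decomposition, and we must prescribe the very small gaps between the $\xi$ times at which they are shortest. We show that a twist of order $n$ displaces a Weil--Petersson geodesic by a definite multiple of $n^{-1/2}$. The displacements caused by $n^{k-1}$ and $n^{k+1}$ travel along Jacobi fields, and we use them to set the gaps at step $k$ (Proposition~\ref{Prop:timing}).

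Other ingredients also have earlier sources. Laminations with $\xi$ ergodic measures were constructed by Gabai \cite{Gab}, and our intersection estimates are of the kind used there and in \cite{LLR,BLMR1}. That large twists make a geodesic bounce off the strata goes back to Wolpert \cite{Wol03} and Brock \cite{Bro}. Rays that follow such broken paths are used in \cite{BLMR2}; see also \cite{MM}. The almost conserved quantities in \S\ref{Sec:corner} are used in \cite{BMW,BMMW}.

\section{Background}

\subsection*{Notation}
We write $x\sim y$ if $x/y\to1$ along the sequence under discussion, and $x\asymp y$ if $x/y$ is bounded above and below by positive constants. The indices $i,j$ run from $1$ to $\xi$, and $\RR_+=(0,\infty)$. The Weil--Petersson distance is $d$.

\subsection{Curves and laminations}
A curve is the isotopy class of an essential, non-peripheral simple closed curve. The space $\ML(S)$ of compactly supported measured laminations embeds as a closed set in the space of functions on curves by means of the intersection number $\I(\cdot,\cdot)$. Hyperbolic length $\ell_\mu(X)$ is continuous on $\ML(S)\times\calT(S)$.

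If $T$ is a multitwist about disjoint curves $\alpha_j$ whose exponents $n_j$ all have the same sign, then for any curves $\beta$ and $\gamma$
\begin{equation}\label{Eq:twist}
\Big|\I(T\beta,\gamma)-\sum_j|n_j|\I(\beta,\alpha_j)\I(\alpha_j,\gamma)\Big|\leq \I(\beta,\gamma);
\end{equation}
see \cite[Proposition 3.4]{FM}. The transverse measures on a geodesic lamination form a simplicial cone of dimension at most $\xi$ (see \cite{Pap}). Its extreme rays are the ergodic measures, and $\I(\cdot,\gamma)$ is linear on it.

\subsection*{The Thurston boundary}
Points $X_l\in\calT(S)$ converge to $[\mu]\in\PML(S)$ if their length functions on curves converge, after rescaling, to $\I(\mu,\cdot)$. By \cite[Theorem 2.2]{Thu}, in this case $\ell_\nu(X_l)\to\infty$ for every $\nu\in\ML(S)$ with $\I(\nu,\mu)>0$. Moreover, there are $\mu_l\in\ML(S)$ such that, for a fixed base point $X_0$,
\begin{equation}\label{Eq:thurston}
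[\mu_l]\to[\mu],\qquad \ell_{\mu_l}(X_0)\to\infty,\qquad \sup_l\ell_{\mu_l}(X_l)<\infty .
\end{equation}

\subsection{The Weil--Petersson metric}
This is a K\"ahler metric of negative sectional curvature, invariant under all mapping classes, including those that reverse orientation. Any two points of $\calT(S)$ are joined by a unique geodesic, and $\ell_\mu$ is convex along geodesics for every $\mu\in\ML(S)$ \cite{Wol87,Wol08}. The completion is the augmented Teichm\"uller space \cite{Mas76}, and it is a $\mathrm{CAT}(0)$ space. If no curve is pinched at both endpoints of a geodesic of the completion, then its interior lies in $\calT(S)$ \cite{DW,Wol03}. A \emph{ray} is a geodesic, of finite or infinite length, that starts in $\calT(S)$ and leaves every compact set.

\subsection*{The metric near a corner}
Let $R$ be a pants decomposition. We call the point $Z_R$ of the completion at which all of $R$ is pinched a \emph{corner}. Let $\ell_j,\theta_j$ be Fenchel--Nielsen coordinates for $R$, scaled so that the Dehn twist about the $j$th curve adds $1$ to $\theta_j$. Put
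\[
f_j=\sqrt{2\pi\ell_j},\qquad F=\max_jf_j,\qquad \lambda_j=\operatorname{grad}f_j .
\]
The sets where $F$ is small form a basis of convex neighborhoods of $Z_R$. Let $J$ be the complex structure, $\nabla$ the Levi-Civita connection and $\mathcal R$ the curvature tensor. The following results of Wolpert hold uniformly where $F$ is bounded:
\begin{align}
&\la\lambda_i,\lambda_j\ra=\delta_{ij}+O(f_i^3f_j^3),\qquad \la\lambda_i,J\lambda_j\ra=0,\label{Eq:pairing}\\
&\nabla_v\lambda_j=\frac{3}{f_j}\la v,J\lambda_j\ra J\lambda_j+O(f_j^3\|v\|),\label{Eq:connection}\\
&\la\mathcal R(\lambda_i,\lambda_j)\lambda_{i'},\lambda_{j'}\ra=O(1),\label{Eq:curvature}\\
&d(X,Z_R)^2\leq\sum\nolimits_j f_j(X)^2.\label{Eq:distance}
\end{align}
See \cite{Wol08,Wol09} for \eqref{Eq:pairing}, \eqref{Eq:connection} and \eqref{Eq:distance}, and \cite{Wol12} for \eqref{Eq:curvature}. The first three are also collected in \cite[\S4]{BMW}. Twist--length duality \cite{Wol82} gives
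\begin{equation}\label{Eq:duality}
\partial/\partial\theta_j=\kappa f_j^3J\lambda_j
\end{equation}
for a universal constant $\kappa\neq0$. Replacing $J$ by $-J$ if necessary, we take $\kappa>0$.

\subsection*{Ending laminations}
An \emph{ending measure} of a ray is a projective limit of distinct curves, each of which belongs to a Bers pants decomposition at some point of the ray. The \emph{ending lamination} is the union of the supports of the ending measures and of the curves whose length tends to zero. The ending lamination of a recurrent ray is minimal and filling \cite{BMM}.

\section{The Weil--Petersson ray and its limit set}

In \S\ref{Sec:setup} we define a broken geodesic through a sequence of corners. In \S\ref{Sec:corner} we describe how a geodesic passes one corner, and we obtain the ray $\ray$. In \S\ref{Sec:time} we control the times at which curves are shortest. The exponents are chosen in \S\ref{Sec:exponents}, and the two theorems are proved in \S\ref{Sec:limit}.

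\subsection{Setup of the twisting sequence}\label{Sec:setup}

\begin{lemma}\label{Lem:PQ}
There are pants decompositions $P=\{\alpha_j\}$ and $Q=\{\beta_j\}$, and an orientation-reversing involution $\iota$ of $S$ preserving every $\alpha_j$ and every $\beta_j$, such that the numbers $I_{ij}=\I(\alpha_i,\beta_j)$ satisfy $I_{jj}>0$, and $I_{ij}=0$ for $i>j$.
\end{lemma}

\begin{proof}
Let $P$ be arbitrary. Glue hyperbolic pairs of pants along $P$ so that their seams match, and let $\iota$ be the reflection in the seams. Suppose that $\beta_1,\ldots,\beta_{j-1},\alpha_j,\ldots,\alpha_\xi$ is a pants decomposition each of whose curves is preserved by $\iota$. Cut along all of these curves except $\alpha_j$. The component containing $\alpha_j$ is a one-holed torus or a four-holed sphere, and is preserved by $\iota$. Label its curves by slopes, with $\alpha_j=\infty$. Then $\iota$ acts on slopes by an element of $\mathrm{PGL}_2(\ZZ)$ of determinant $-1$ that fixes $\infty$, that is, by $z\mapsto k-z$ with $k\in\ZZ$. Take $\beta_j$ to be the curve of slope $k/2$, and continue.
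\end{proof}

Let $M\subset\calT(S)$ be the fixed set of the isometry $\iota$. It is a convex, totally geodesic submanifold. Let $R$ be $P$ or $Q$. In the coordinates of $R$, the involution preserves each $\ell_j$. Modulo $\frac12\ZZ$, the twist $\theta_j$ is the normalized signed distance between the feet of the seams on the two sides of the $j$th curve. So $\iota$ acts by $\theta_j\mapsto \mathrm{const}-\theta_j$. We shift the twist coordinates by constants so that
\[
M=\{\theta_1=\cdots=\theta_\xi=0\}.
\]
The fields $\lambda_j$ are $\iota$-invariant, so they form a frame of $M$, and the $J\lambda_j$ are normal to $M$. Hence \eqref{Eq:connection} gives
\begin{equation}\label{Eq:real}
\nabla_v\lambda_j=O(f_j^3\|v\|)\qquad\text{for $v$ tangent to $M$},
\end{equation}
and by \eqref{Eq:curvature} the curvature of $M$ is bounded near $Z_P$ and near $Z_Q$.

\begin{lemma}\label{Lem:dtheta}
Near $Z_R$ we have $\kappa f_j^3\,d\theta_j(v)=\la v,J\lambda_j\ra+O(F^2\|v\|)$ for every tangent vector $v$ of $\calT(S)$.
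\end{lemma}

\begin{proof}
Write $v=\sum(A_i\lambda_i+B_iJ\lambda_i)$. By \eqref{Eq:pairing}, $A_i=O(\|v\|)$ and $B_i=\la v,J\lambda_i\ra+O(F^6\|v\|)$. By \eqref{Eq:duality},
\begin{equation}\label{Eq:dtheta}
d\theta_j(v)=\frac{B_j}{\kappa f_j^3}+\sum_iA_i\,d\theta_j(\lambda_i).
\end{equation}
Fix the lengths. The functions $d\theta_j(\lambda_i)$ are $\ZZ^\xi$-periodic in $\theta$ and vanish at $\theta=0$. Let $D$ be the maximum of their absolute values over $i$ and $\theta$. For $E_l=\partial/\partial\theta_l$, formulas \eqref{Eq:pairing}, \eqref{Eq:connection} and \eqref{Eq:duality} show that $\nabla_{E_l}\lambda_i$ and $\nabla_{\lambda_i}E_l$ have norm $O(F^2)$. So \eqref{Eq:dtheta} gives
\[
E_l\big(d\theta_j(\lambda_i)\big)=d\theta_j([E_l,\lambda_i])=O\big(F^2(f_j^{-3}+D)\big).
\]
Integrating along segments in the unit cube, we get $D=O(F^2(f_j^{-3}+D))$. For small $F$ this gives $D=O(F^2f_j^{-3})$, and the lemma follows from \eqref{Eq:dtheta}.
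\end{proof}

Let $\sigma\colon[0,L]\to\overline{\calT(S)}$ be the unit speed geodesic from $Z_P$ to $Z_Q$, and put $m=\sigma(L/2)$. The decompositions $P$ and $Q$ have no common curve, and $\iota$ fixes both corners. So the interior of $\sigma$ lies in $M$. Write $\sigma_P(t)=\sigma(t)$ and $\sigma_Q(t)=\sigma(L-t)$. By \eqref{Eq:real} we have $\ddot f_j=O(f_j^3)$ along $\sigma_R$, and therefore
\begin{equation}\label{Eq:c}
f_j(\sigma_R(t))=c_jt+O(t^5),\qquad \frac{d}{dt}f_j(\sigma_R(t))=c_j+O(t^4)
\end{equation}
for a vector $c$ that depends on $R$. Every $c_j$ is positive, since otherwise Gronwall's inequality would force $f_j$ to vanish identically near $t=0$.

Now let $n^1,n^2,\ldots\in\NN^\xi$. Put $R_k=P$ for even $k$ and $R_k=Q$ for odd $k$, and define
\[
\phi_0=\mathrm{id},\qquad \phi_k=\phi_{k-1}T_{R_k}^{n^k},\qquad m_k=\phi_k(m),\qquad s_k=\max_j\,(n^k_j)^{-1/2}.
\]
Let $\alpha^k_j$ be the image under $\phi_k$ of the $j$th curve of $R_k$, and let $Z_k=\phi_k(Z_{R_k})$. The class $T_k=\phi_k\phi_{k-1}^{-1}$ is the multitwist about the curves $\alpha^k_j$ with exponents $n^k$. It fixes $Z_k$, and
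\begin{equation}\label{Eq:curves}
\alpha_j^{k+1}=T_k\,\alpha_j^{k-1}.
\end{equation}
Let $\bar t\in[0,L]$ denote the distance from $t$ to $2L\ZZ$. The broken geodesic
\[
\Gamma(t)=\phi_k(\sigma(\bar t\,)),\qquad kL\leq t\leq (k+1)L,
\]
passes through $Z_k$ at time $kL$ and through $m_k$ at time $kL+L/2$.

\subsection{Passing a corner}\label{Sec:corner}

Fix a small $\rho\in(0,L/4)$, depending only on $\sigma$. The next lemma concerns a sequence of vectors $n\in\NN^\xi$ with $\min_j n_j\to\infty$, and a sequence of unit speed geodesics $\geo\colon[-\rho,\rho]\to\calT(S)$ such that
\begin{equation}\label{Eq:close}
\Delta:=\max_{0\leq t\leq\rho}\Big(d\big(\geo(-t),\sigma_R(t)\big)+d\big(\geo(t),T_R^n\sigma_R(t)\big)\Big)\longrightarrow0 .
\end{equation}
We regard $f_j$, $F$ and $\theta_j$ as functions of $t$ along $\geo$.

\begin{lemma}\label{Lem:corner}
There are universal constants $b_0,b>0$ with the following property. Far enough along the sequence, $f_j$ attains its minimum $a_j$ at a unique time $t_j$, and there are numbers $e_j\to c_j$ such that
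\begin{enumerate}[\rm(i)]
\item $f_j\asymp a_j+|t-t_j|$, \ $t_j=O(\Delta)$ \ and \ $a_j\sim b_0\,n_j^{-1/2}$;
\item $|\dot f_j|=e_j+O(a_j^6f_j^{-6}+f_j^4)$;
\item $f_j=e_j|t-t_j|+(b+o(1))\,n_j^{-1/2}+O(f_j^5)$ at times $t$ with $|t-t_j|/a_j\to\infty$;
\item $\dot\theta_j=O(a_j^3f_j^{-6}+F^2f_j^{-3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_j$ and $a=a_j$. Put $h=\la\dot\geo,J\lambda_j\ra$ and $e=(\dot f^2+h^2)^{1/2}$. By \eqref{Eq:connection},
\begin{equation}\label{Eq:ode}
\ddot f=\frac{3h^2}{f}+O(f^3),\qquad \dot h=-\frac{3h\dot f}{f}+O(f^3).
\end{equation}
Consequently
\begin{equation}\label{Eq:conserved}
\dot e=O(f^3),\qquad \frac{d}{dt}(f^3h)=O(f^6).
\end{equation}
At each fixed $t\neq0$, the geodesics converge together with their velocities, after we apply $T_R^{-n}$ if $t>0$. With \eqref{Eq:c} and \eqref{Eq:conserved} this gives $e(t)=c_j+O(t^4)+o(1)$ uniformly on $[-\rho,\rho]$. Since $\rho$ is small,
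\[
\frac{d^2}{dt^2}f^2=2\dot f^2+6h^2+O(f^4)\asymp1 .
\]
As $f(0)=O(\Delta)$ while $f(\pm\rho)$ stays away from $0$, there is a unique minimum, and it is interior. The first two assertions of (i) follow, and $a\to0$. Put $e_j=e(t_j)$. The function $f$ is monotone on each side of $t_j$, so integrating \eqref{Eq:conserved} from $t_j$ yields
\begin{equation}\label{Eq:h}
e=e_j+O(f^4),\qquad h=O(a^3f^{-3}+f^4).
\end{equation}
Since $e-|\dot f|=h^2/(e+|\dot f|)$, we obtain (ii). Lemma~\ref{Lem:dtheta} and \eqref{Eq:h} give (iv).

Rescale time by $t=t_j+a\tau$. In the variables $f/a$, $\dot f$ and $h$, the error terms of \eqref{Eq:ode} tend to zero on bounded $\tau$-intervals. Hence $f/a\to G$ and $|h|\to c_jG^{-3}$ there, with convergence of derivatives, where $G$ is the even, strictly convex solution of
\[
G(0)=1,\qquad (G')^2=c_j^2(1-G^{-6}).
\]

The total change of $\theta_j$ along $\geo$ is $n_j+o(1)$. By Lemma~\ref{Lem:dtheta},
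\[
\kappa a^2\big(n_j+o(1)\big)=a^2\int_{-\rho}^\rho\frac{h}{f^3}\,dt+O\Big(a^2\int_{-\rho}^\rho\frac{F^2}{f^3}\,dt\Big).
\]
The last term tends to zero, because the measures $a^2f^{-3}dt$ have bounded mass and concentrate at $t=0$, where $F\to0$. By \eqref{Eq:h}, the range $|\tau|>N$ contributes $O(N^{-5})+o(1)$ to the first term on the right. Since $n_j>0$, we conclude that
\[
a^2n_j\longrightarrow\frac1\kappa\int_\RR c_jG^{-6}\,d\tau=\frac2\kappa\int_1^\infty\frac{G^{-6}\,dG}{\sqrt{1-G^{-6}}}=:b_0^2 .
\]
This completes (i).

For $t>t_j$ we have $f(t)-e_j(t-t_j)=a+\int_{t_j}^t(\dot f-e_j)$. By (ii), the range $\tau>N$ contributes $O(aN^{-5}+f(t)^5)$ to the integral. So if $(t-t_j)/a\to\infty$, then
\[
f(t)-e_j(t-t_j)=(b_1+o(1))\,a+O(f(t)^5),\qquad b_1=1-\int_1^\infty\Big(\frac1{\sqrt{1-G^{-6}}}-1\Big)dG .
\]
Replacing $G^{-6}$ by $G^{-2}$ strictly increases the last integral and makes it equal to $1$. Thus $b_1>0$. The case $t<t_j$ is the same, and (iii) holds with $b=b_0b_1$.
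\end{proof}

\begin{lemma}\label{Lem:ray}
There are constants $n_*,C>0$ and $\omega\in(0,1)$ such that the following hold whenever all $n^k_j\geq n_*$.
\begin{enumerate}[\rm(a)]
\item The midpoint of $[m_{k-1},m_k]$ is within $Cs_k$ of $Z_k$.
\item There is an infinite ray $\ray$ in $\calT(S)$, starting at $m$, for which
\[
u_k:=d(m_k,\ray)\leq C\sup_l\omega^{|k-l|}s_l\qquad\text{for all }k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be the midpoint of $[m,T_R^nm]$, and let $\min_j n_j\to\infty$. The isometry $T_R^n\iota$ exchanges the two endpoints and preserves each $\ell_j$. Hence $\theta_j(Y)=n_j/2$, and by convexity each $\ell_j$ decreases along $[m,Y]$. This segment has length at most $L/2$.

Suppose that $\ell_j(Y)\geq\ep>0$ along a subsequence. Then $[m,Y]$ lies in the subset of the completion where $\ell_j\geq\ep$ and $\ell_i\leq\ell_i(m)$ for all $i$. This subset is compact modulo the twists about $R$, and $\theta_j$ is continuous on it, hence uniformly continuous. So $\theta_j(Y)$ is bounded, which is false. Therefore $Y\to Z_R$.

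By convexity of the distance, \eqref{Eq:close} holds for $[m,T_R^nm]$ parametrized with $\geo(0)=Y$. Lemma~\ref{Lem:corner}(i) gives $f_j(Y)\sim b_0n_j^{-1/2}$, and (a) follows from \eqref{Eq:distance}.

(b) Choose $r\in(0,L/4)$ and $\varkappa>0$ so that the closed ball of radius $3r$ about $m$ is a compact subset of $\calT(S)$ on which the curvature is at most $-\varkappa^2$. Let $Y^\pm=\sigma(L/2\pm r)$. We claim that there is $\omega\in(0,1)$ such that every closed convex set $\mathcal K$ in the completion satisfies
\begin{equation}\label{Eq:contract}
d(Y^\pm,\mathcal K)\leq u\quad\Longrightarrow\quad d(m,\mathcal K)\leq u-(1-\omega^2)\min(u,r).
\end{equation}
If $u>r$, we replace $\mathcal K$ by its closed $(u-r)$-neighborhood, so we may assume $u\leq r$. Then $\mathcal K$ contains a segment that lies in the ball and comes within $u$ of both $Y^\pm$. By Hessian comparison, the distance $D(t)$ from $\sigma(t)$ to that segment satisfies $(\sinh \varkappa D)''\geq \varkappa^2\sinh \varkappa D$ in the weak sense. Hence $\sinh \varkappa D(L/2)\leq\sinh(\varkappa u)/\cosh(\varkappa r)$, which proves \eqref{Eq:contract}.

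Fix $N$, and for now let $u_k$ be the distance from $m_k$ to $[m_0,m_N]$, for $0\leq k\leq N$. By (a) and convexity, for $0<k<N$ the points $\phi_k(Y^\pm)$ are within
\[
u_k'=\max(u_{k-1},u_k,u_{k+1})+O(s_k+s_{k+1})
\]
of $[m_0,m_N]$. We have $u_0=u_N=0$. Applying \eqref{Eq:contract} at an index where $u_k$ is largest gives $\min(\max_k u_k,r)=O(n_*^{-1/2})$. So for large $n_*$ all $u_k'$ are at most $r$, and \eqref{Eq:contract} reads $u_k\leq\omega^2u_k'$. For fixed $k$, the number $U=\max_l\omega^{|k-l|}u_l$ therefore satisfies
\[
U\leq\omega U+O\big(\sup\nolimits_l\omega^{|k-l|}s_l\big).
\]
This is the required bound for $[m_0,m_N]$, with a constant independent of $N$. These segments meet a fixed compact ball about each $m_k$. A subsequence therefore converges to an infinite ray in $\calT(S)$ with the same bound.
\end{proof}

By (a), $d(m_{k-1},m_k)=L+O(s_k)$, and the angle at $m_k$ between $m_{k-1}$ and $m_{k+1}$ is $\pi-O(s_k+s_{k+1})$. After increasing $n_*$, the points of $\ray$ nearest to the $m_k$ thus occur in order. Fix $k$ and shift the parameter so that $\ray(kL+L/2)$ is the point nearest to $m_k$. Convexity of the distance then gives, for $k>N+1$,
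\begin{equation}\label{Eq:follow}
d(\ray(t),\Gamma(t))\leq C_N\max_{|l-k|\leq N+1}(u_l+s_l)\qquad\text{when }|t-kL|\leq NL,
\end{equation}
where $C_N$ depends only on $N$ and $\sigma$.

\subsection{Time and length estimates}\label{Sec:time}

Choose a parallel orthonormal frame for the normal bundle of $\sigma$ in $M$. In this frame the normal Jacobi fields along $\sigma$ that are tangent to $M$ are the solutions of
\begin{equation}\label{Eq:jacobi}
\ddot W=K(t)W,\qquad W(t)\in\RR^{\xi-1}.
\end{equation}
The symmetric matrix $K(t)$ is positive definite, and by \eqref{Eq:curvature} it is bounded on $(0,L)$. We extend it to $\RR\setminus L\ZZ$ by $K(t)=K(\bar t\,)$. Solutions of \eqref{Eq:jacobi} are understood to be $C^1$ across $L\ZZ$.

By \eqref{Eq:real}, each $\lambda_j$ has a limit, relative to a parallel frame, at the end $Z_R$ of $\sigma$. By \eqref{Eq:pairing} these limits are orthonormal. For $A\in\RR^\xi$ let $\pi_R(A)\in\RR^{\xi-1}$ be the limit of the normal component of $\sum A_j\lambda_j$. The linear map $\pi_R$ is onto, and its kernel is spanned by $c$.

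A \emph{solution with jumps $(w^-,w^+)$} is a function $W$ that solves \eqref{Eq:jacobi} on each component of $\RR\setminus\{-L,L\}$, such that $\dot W$ extends continuously to $\RR$ and
\[
W(\pm L+0)-W(\pm L-0)=w^\pm .
\]

\begin{lemma}\label{Lem:linear}
For every $w_0\in\RR^{\xi-1}$ there is $w\in\RR^{\xi-1}$ such that every bounded solution with jumps satisfying $w^+-w^-=w$ has $W(0)=w_0$.
\end{lemma}

\begin{proof}
For a nonzero solution of \eqref{Eq:jacobi} on an interval, $|W|^2$ is strictly convex. So the only bounded solution on $\RR$ is zero. A solution that is bounded on $[L,\infty)$ and has $\dot W(L)=0$ is zero as well.

Convexity also shows that two-point boundary value problems are uniquely solvable, with $|W|$ largest at an endpoint. Prescribe the value $0$ at one endpoint and send that endpoint to infinity. This produces a bounded solution on any closed half-line with any given value at its end. In particular the bounded solutions on $[L,\infty)$ form a space of dimension at least $\xi-1$. The map $W\mapsto\dot W(L)$ is injective on this space, so it is onto $\RR^{\xi-1}$.

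Take a solution that is bounded on $(-\infty,0]$ and equals $w_0$ at $0$, and continue it up to time $L$. On $(L,\infty)$ take the bounded solution with the same derivative at $L$. The result is a bounded solution $W_1$ with jumps $(0,w)$, for some $w$.

Let $W$ be as in the statement. Then $U=W-W_1$ has equal jumps at $-L$ and $L$. As $K$ is even, $U(t)+U(-t)$ is a bounded solution without jumps. It vanishes, so $W(0)=W_1(0)=w_0$.
\end{proof}

The next proposition is the main step. It finds a moment at which the twisting about all the curves $\alpha^k_j$ is essentially complete and their lengths have any ratios we like.

\begin{proposition}\label{Prop:timing}
For every $x\in\RR_+^\xi$ there is a vector $D(x)\in\RR^\xi$ with the following property. Let $v^-,v^+\in\RR_+^\xi$ satisfy $v^+-v^-=D(x)$, and let $\ep>0$. Then there is $\eta>0$ such that, if $0<\delta\leq\eta$, if $k\geq1/\eta$ is even, and if the exponents are all at least $n_*$ and satisfy
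\begin{align}
\big|b\,(n_j^{k\pm1})^{-1/2}-\delta v_j^\pm\big|&\leq\eta\delta\qquad\text{for all }j,\label{Eq:control}\\
\omega^{|l-k|}s_l&\leq\eta\delta\qquad\text{for all }l\neq k\pm1,\label{Eq:quiet}
\end{align}
then $\ray$ contains a point $X$ with
\begin{equation}\label{Eq:target}
\Big|\frac{f_j(X)}{\delta x_j}-1\Big|\leq\ep\qquad\text{and}\qquad\Big|\frac{\theta_j(X)}{n^k_j}-1\Big|\leq\ep\qquad\text{for all }j.
\end{equation}
Here $f_j(X)$ and $\theta_j(X)$ denote the coordinates of $\phi_{k-1}^{-1}X$ with respect to $P$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lem:linear} to $w_0=\pi_P(x)$, and choose $D(x)$ so that $-2\pi_Q(D(x))=w$. Consider a sequence of data satisfying the hypotheses with $\eta\to0$. It suffices to find points satisfying \eqref{Eq:target} along a subsequence, and we pass to subsequences without comment.

Subtract $k$ from all indices and $kL$ from the time, so that the corner of interest is $Z_0$. Every fixed $l\in\ZZ$ is then eventually a valid index. The limits
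\[
v^l_j=\lim \delta^{-1}b\,(n^l_j)^{-1/2}
\]
are $v^{\pm1}=v^\pm$, and $v^l=0$ for the other $l$. By Lemma~\ref{Lem:ray},
\begin{equation}\label{Eq:bounded}
\limsup u_l/\delta\leq C'\qquad\text{with $C'$ independent of $l$.}
\end{equation}
By \eqref{Eq:follow}, $d(\ray(t),\Gamma(t))=O(\delta)$ on each bounded interval. Thus Lemma~\ref{Lem:corner} applies to $\geo(t)=\phi_{l-1}^{-1}\ray(lL+t)$ for every fixed $l$, with $\Delta$, $t_j$ and $a_j$ all $O(\delta)$. Below, the implied constants may depend on $l$, $x$ and $v^\pm$.

\subsubsection*{Approximation by geodesics of $M$}
For $\delta^{1/2}\leq|t|\leq\rho$ all the $f_j$ are comparable to $|t|$ along $\geo$. Integrating Lemma~\ref{Lem:corner}(iv) inward from $\pm\rho$, we get
\[
\theta_j(-\delta^{1/2})=O(|\log\delta|),\qquad \theta_j(\delta^{1/2})=n^l_j+O(|\log\delta|).
\]
At these two times $\partial/\partial\theta_j$ has norm $O(\delta^{3/2})$, by \eqref{Eq:duality}. Apply this at the corners $Z_l$ and $Z_{l+1}$. It shows that the restriction of $\phi_l^{-1}\ray$ to
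\[
\big[\,lL+\delta^{1/2},\ (l+1)L-\delta^{1/2}\,\big]
\]
has both endpoints within $O(\delta^{3/2}|\log\delta|)$ of $M$. Since $M$ is convex, there is an affinely parametrized geodesic $\mathbf p_l$ in $M$ such that on this whole interval
\begin{equation}\label{Eq:approx}
d\big(\phi_l^{-1}\ray(t),\mathbf p_l(t)\big)=O(\delta^{3/2}|\log\delta|).
\end{equation}
In particular $\mathbf p_l(t)$ is within $O(\delta)$ of $\sigma(\bar t\,)$. So the vectors $\delta^{-1}\exp^{-1}_{\sigma(\bar t\,)}\mathbf p_l(t)$ converge, in $C^1$ on compact subsets of $(lL,(l+1)L)$, to a Jacobi field $V$ tangent to $M$.

\subsubsection*{Boundary values of $V$}
The field $V$ is bounded on each such interval, and so is the curvature. Hence the limits
\[
A_j^{\pm}=\lim_{t\downarrow0}\la V(lL\pm t),\lambda_j\ra,\qquad
B_j^{\pm}=\pm\lim_{t\downarrow0}\la \dot V(lL\pm t),\lambda_j\ra
\]
exist, where the $\lambda_j$ are those of $R_l$. We claim that the numbers $e_j$ and $t_j$ at the corner $Z_l$ satisfy
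\begin{equation}\label{Eq:match}
\frac{e_j-c_j}{\delta}\longrightarrow B_j^\pm,\qquad v_j^l\mp\frac{c_jt_j}{\delta}\longrightarrow A_j^\pm .
\end{equation}
We prove this for the upper sign. The other case is the same with time reversed. For $\delta^{1/2}\leq t\leq\rho$ put
\[
\psi(t)=\frac{f_j(\mathbf p_l(lL+t))-f_j(\sigma_{R_l}(t))}{\delta}.
\]
Then $\psi\to\la V(lL+\cdot\,),\lambda_j\ra$ in $C^1$ on compact subsets of $(0,\rho]$. We need to extend this convergence down to $t=\delta^{1/2}$.

Join the endpoints of $\mathbf p_l$ to the corresponding points of $\sigma$ by geodesics, and connect corresponding points of these two short geodesics. This gives a family of geodesics of $M$, indexed by $u\in[0,1]$, that interpolates between $\sigma$ and $\mathbf p_l$ and stays within $O(\delta)$ of $\sigma$. Its Jacobi fields $Y_u$ have norm $O(\delta)$ at the endpoints, and by convexity everywhere. The curvature of $M$ is bounded near $\sigma$, so $\ddot Y_u=O(\delta)$, and hence $\dot Y_u=O(\delta)$. Now $\psi=\delta^{-1}\int_0^1\la Y_u,\lambda_j\ra\,du$. By \eqref{Eq:real},
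\[
\dot\psi(t)=\delta^{-1}\int_0^1\la \dot Y_u,\lambda_j\ra\,du+O(t^3),
\]
and the first term on the right is bounded and has bounded derivative. So $\psi$ and $\dot\psi$ vary by $O(t)$ on $[\delta^{1/2},t]$, uniformly along the sequence. It follows that $\psi(\delta^{1/2})\to A_j^+$ and $\dot\psi(\delta^{1/2})\to B_j^+$. By \eqref{Eq:c}, the value and the derivative of $f_j(\mathbf p_l(lL+t))$ at $t=\delta^{1/2}$ are
\begin{equation}\label{Eq:values}
c_j\delta^{1/2}+\delta A_j^++o(\delta)\qquad\text{and}\qquad c_j+\delta B_j^++o(\delta).
\end{equation}

We compare this function with $f_j(\geo(t))$ on the window $\delta^{1/2}\leq t\leq\delta^{1/3}$. By \eqref{Eq:real}, its derivative is constant there up to $O(\delta^{4/3})$. By Lemma~\ref{Lem:corner}(ii), the derivative of $f_j(\geo(t))$ is $e_j+O(\delta^{4/3})$. By \eqref{Eq:approx} the two functions differ by $O(\delta^{3/2}|\log\delta|)$, and the window has length comparable to $\delta^{1/3}$. So the two derivatives differ by $O(\delta^{7/6}|\log\delta|)=o(\delta)$. This proves the first half of \eqref{Eq:match}. Finally, Lemma~\ref{Lem:corner}(iii) gives
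\[
f_j(\geo(\delta^{1/2}))=e_j(\delta^{1/2}-t_j)+\delta v_j^l+o(\delta)=c_j\delta^{1/2}-c_jt_j+\delta v^l_j+o(\delta).
\]
Comparison with \eqref{Eq:values} proves the second half.

\subsubsection*{The times $t_j$}
By \eqref{Eq:match}, at the corner $Z_l$ we have
\[
B^+=B^-,\qquad A^++A^-=2v^l .
\]
On $(lL,(l+1)L)$ let $W$ be $(-1)^l$ times the normal component of $V$. The two relations say that $\dot W$ is continuous at $lL$, and that $W$ jumps there by $2(-1)^l\pi_{R_l}(v^l)$. So $W$ is a solution with jumps $w^\pm=-2\pi_Q(v^\pm)$.

By \eqref{Eq:bounded}, $|W(lL+L/2)|=\lim u_l/\delta\leq C'$ for all $l$. As $|W|^2$ is convex on $(-\infty,-L)$ and on $(L,\infty)$, the function $W$ is bounded. Lemma~\ref{Lem:linear} gives $W(0)=\pi_P(x)$.

From now on we work at the corner $Z_0$. There $\pi_P(A^+)=W(0)$, so $A^+=x+\zeta c$ for some $\zeta\in\RR$. Put $t_*=-\zeta\delta$ and $X=\ray(t_*)$. Since $v^0=0$, \eqref{Eq:match} gives
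\[
t_*-t_j\sim\delta x_j/c_j>0\qquad\text{for every }j .
\]
At this corner $a_j=o(\delta)$, so Lemma~\ref{Lem:corner}(iii) yields $f_j(X)\sim\delta x_j$. On $[t_*,\rho]$ all the $f_j$ are comparable to $\delta+t-t_*$. Integrating Lemma~\ref{Lem:corner}(iv) over this interval, we find
\[
|\theta_j(X)-n_j^0|=O(a_j^3\delta^{-5}+|\log\delta|)=o(\delta^{-2}).
\]
Because $\delta^2n_j^0\to\infty$, this is $o(n^0_j)$. Thus \eqref{Eq:target} holds far enough along the sequence.
\end{proof}

\subsection{Choice of the exponents}\label{Sec:exponents}

The following numbers play the part of the denominators of convergents in \cite{LMR}:
\[
q_j^0=q_j^1=1,\qquad q_j^{l+1}=I_{jj}\,n_j^l\,q_j^l\quad(l\geq1).
\]
For a curve $\gamma$ define $z^l(\gamma)\in\RR^\xi$ by $z_j^l(\gamma)=\I(\alpha_j^l,\gamma)/q_j^l$. We use the sup norm $|\cdot|$ on $\RR^\xi$.

Call $A\in\RR_+^\xi$ \emph{$\ep$-increasing} if $A_i<\ep A_j$ whenever $i<j$, and \emph{$\ep$-decreasing} if this holds whenever $i>j$. Say that step $l$ is \emph{$\ep$-good} if all $n_j^l\geq1/\ep$ and the vector $q^{l+1}$ is $\ep$-increasing when $l$ is even, and $\ep$-decreasing when $l$ is odd. Given $q^l$, we can choose $n^l$ with arbitrarily large entries so that $q^{l+1}$ is projectively as close as we like to any positive vector.

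Fix a list $\gamma_1,\gamma_2,\ldots$ of all curves, and a dense sequence $y^1,y^2,\ldots$ in the open simplex $\{y\in\RR_+^\xi:\sum y_j=1\}$. We choose the exponents in stages $r=1,2,\ldots$. At the start of stage $r$, vectors $n^1,\ldots,n^{k_0}$ have been chosen, together with a lower bound $N_r\geq\max(n_*,2^r)$ for all later exponents. Initially $k_0=0$. Put $\ep=2^{-r}$ and $y=y^r$, and proceed as follows.

\begin{enumerate}[(1)]
\item Choose $x\in\RR_+^\xi$ so that the vector $A$ with $A_j=I_{jj}y_j/x_j^2$ is $\ep$-increasing.

\item The vectors $v\in\RR_+^\xi$ for which $(I_{jj}A_j/v_j^2)_j$ is $\ep$-decreasing form a nonempty open cone. Every vector of $\RR^\xi$ is a difference of two elements of such a cone. Choose $v^\pm$ in it with $v^+-v^-=D(x)$, and let $\eta$ be given by Proposition~\ref{Prop:timing}.

\item Put $n_j^\pm=\lceil b^2(\delta v_j^\pm)^{-2}\rceil$. Take $\delta\leq\eta$ so small that these integers are at least $N_r$, that they satisfy the inequalities \eqref{Eq:control}, and that both vectors $(I_{jj}n_j^\pm A_j)_j$ are $\ep$-decreasing. Set $N_{r+1}=\max(2N_r,(\eta\delta)^{-2})$.

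\item Choose an even $k\geq\max(k_0+3,1/\eta)$ with $\omega^{k-k_0}\leq\eta\delta$. For $k_0<l<k-2$ choose $n^l$, with entries at least $N_{r+1}$, so that step $l$ is $2^{-l}$-good.

\item Set $n^{k-1}=n^-$. Choose $n^{k-2}$, with entries at least $N_{r+1}$, so that $q^{k-1}$ is projectively close enough to $A$ for steps $k-2$ and $k-1$ to be $\ep$-good.

\item Set $n^{k+1}=n^+$ and $n_j^k=\lceil\Lambda y_j/(x_j^2q_j^k)\rceil$. As $\Lambda\to\infty$ we have $q^{k+1}/\Lambda\to A$. Take $\Lambda$ so large that all $n_j^k\geq N_{r+1}$, that steps $k$ and $k+1$ are $\ep$-good, and that the conclusion of the next lemma holds.
\end{enumerate}

\begin{lemma}\label{Lem:length}
If $\Lambda$ is large enough, then every $X\in\calT(S)$ satisfying \eqref{Eq:target} satisfies
\begin{equation}\label{Eq:length}
\Big|\frac{2\pi}{\Lambda\delta^2}\,\ell_\gamma(X)-\sum_jy_jz_j^k(\gamma)\Big|\leq5\ep\big(1+|z^k(\gamma)|\big)\qquad\text{for }\gamma=\gamma_1,\ldots,\gamma_r .
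\end{equation}
\end{lemma}

\begin{proof}
The curves $\alpha^k_j$, the numbers $q^k_j$ and the coordinates in \eqref{Eq:target} do not depend on $\Lambda$. Write $X=TX'$, where $T$ is the multitwist about the $\alpha_j^k$ with exponents $p_j=\lfloor\theta_j(X)\rfloor\geq0$. Then $X'$ lies in a compact set independent of $\Lambda$, and the ratios $p_j/\Lambda$ are bounded. By \eqref{Eq:twist}, the intersection numbers of the two laminations
\[
\Lambda^{-1}T^{-1}\gamma\qquad\text{and}\qquad\Lambda^{-1}\sum_jp_j\I(\alpha_j^k,\gamma)\,\alpha_j^k
\]
with any fixed curve differ by $O(\Lambda^{-1})$. Since $\ell_\gamma(X)=\ell_{T^{-1}\gamma}(X')$, compactness and the continuity of length give
\[
\ell_\gamma(X)=\sum_jp_j\I(\alpha_j^k,\gamma)\frac{f_j(X)^2}{2\pi}+o(\Lambda),
\]
uniformly in $X$. By \eqref{Eq:target} and the choice of $n^k$, the $j$th term of the sum is, up to $o(\Lambda)$, equal to $\frac{\Lambda\delta^2}{2\pi}y_jz_j^k(\gamma)$ times a factor between $(1-\ep)^3$ and $(1+\ep)^3$. For $\ep\leq1/2$ this factor is within $5\ep$ of $1$.
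\end{proof}

This defines all the exponents. Let $\ray$ be the ray given by Lemma~\ref{Lem:ray}. Condition \eqref{Eq:quiet} holds for the data of stage $r$. Indeed, for $l\leq k_0$ it follows from the choice of $k$, and for the remaining $l\neq k\pm1$ all entries of $n^l$ are at least $N_{r+1}$. So Proposition~\ref{Prop:timing} gives a point $X_r$ on $\ray$ that satisfies \eqref{Eq:length}.

Each stage has four steps that are $2^{-r}$-good, and every other step $l$ is $2^{-l}$-good. Therefore
\begin{equation}\label{Eq:good}
\text{step $l$ is $\ep_l$-good for numbers $\ep_l$ with }\sum_l\ep_l<\infty .
\end{equation}

\subsection{The limit set}\label{Sec:limit}

We first find the vertices of the simplex. We then prove an upper bound for limit sets that is valid for every ray.

\begin{lemma}\label{Lem:measures}
For each $j$, the laminations $\alpha_j^l/q_j^l$ converge in $\ML(S)$ to a lamination $\nu_j$, and $\I(\nu_i,\nu_j)=0$. If $y\in\RR^\xi$ and $\sum_jy_j\I(\nu_j,\gamma)\geq0$ for all curves $\gamma$, then all $y_j\geq0$. In particular, the functions $\I(\nu_j,\cdot)$ are linearly independent.
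\end{lemma}

\begin{proof}
Put $I^l_{ij}=\I(\alpha_i^l,\alpha_j^{l+1})=\I(\alpha_i^l,\alpha_j^{l-1})$. This is $I_{ij}$ for even $l$ and $I_{ji}$ for odd $l$. By Lemma~\ref{Lem:PQ} and \eqref{Eq:good},
\begin{equation}\label{Eq:matrix}
H^l_{ij}:=\frac{I^l_{ij}\,q_i^{l+1}}{I_{ii}\,q_j^{l+1}}=\delta_{ij}+O(\ep_l).
\end{equation}
Apply \eqref{Eq:twist} to \eqref{Eq:curves} and divide by $q_j^{l+1}$. For every curve $\gamma$ we get
\[
\Big|z_j^{l+1}(\gamma)-\sum_iH^l_{ij}z_i^l(\gamma)\Big|\leq\frac{q_j^{l-1}}{q_j^{l+1}}\,z_j^{l-1}(\gamma)\leq\ep_l\,z_j^{l-1}(\gamma).
\]
Hence, with a constant independent of $\gamma$ and $l$,
\begin{equation}\label{Eq:cauchy}
|z^{l+1}(\gamma)-z^l(\gamma)|\leq C\ep_l\max\big(|z^l(\gamma)|,|z^{l-1}(\gamma)|\big).
\end{equation}
As $\sum\ep_l<\infty$, the sequence $z^l(\gamma)$ is bounded and converges. This gives the laminations $\nu_j$. They do not cross because the curves $\alpha^l_1,\ldots,\alpha^l_\xi$ are disjoint.

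Now take $\gamma=\alpha_i^l$. Then $z^l(\gamma)=0$, and $(q_i^{l+1}/I_{ii})\,z_j^{l+1}(\gamma)=H^l_{ij}$. Using \eqref{Eq:matrix}, and \eqref{Eq:cauchy} from step $l+1$ on, we obtain
\[
\frac{q_i^{l+1}}{I_{ii}}\,\I(\nu_j,\alpha_i^l)\longrightarrow\delta_{ij}\qquad\text{as }l\to\infty .
\]
Evaluating $\sum y_j\I(\nu_j,\cdot)$ on these curves shows that $y_i\geq0$. Linear independence follows by applying this to both $y$ and $-y$.
\end{proof}

\begin{lemma}\label{Lem:upper}
Any two points in the limit set of a Weil--Petersson ray have intersection number zero. Consequently the limit set lies in a simplex of dimension at most $\xi-1$.
\end{lemma}

\begin{proof}
Let the ray start at $X_0$, and let points $X_l$ on it converge to $[\mu]$, where $\ell_\mu(X_0)=1$. Rescale the laminations in \eqref{Eq:thurston} to have length $1$ on $X_0$. Then $\mu_l\to\mu$ and $\ell_{\mu_l}(X_l)\to0$. By convexity, $\ell_{\mu_l}\leq1$ on $[X_0,X_l]$ for large $l$. In the limit, $\ell_\mu\leq1$ on the whole ray. If another limit point crossed $\mu$, then $\ell_\mu$ would be unbounded on the ray. This proves the first assertion.

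It follows that any two minimal components of supports of limit points are equal or disjoint. There are at most $\xi$ of them, so their union is a lamination. The limit set lies in its simplex of projective measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ex}]
Let $y$ be a nonnegative vector with $\sum y_j=1$. Choose stages $r\to\infty$ with $y^r\to y$. By \eqref{Eq:length} and Lemma~\ref{Lem:measures}, the rescaled length functions of the points $X_r$ converge on every curve to $\sum y_j\I(\nu_j,\cdot)$. So the limit set of $\ray$ contains the simplex spanned by the $\nu_j$, which has dimension $\xi-1$.

Suppose that $\mu\in\ML(S)$ has $\I(\mu,\nu_j)=0$ for all $j$. Then $\mu$ and the $\nu_j$ are transverse measures on one lamination. Its cone of measures has dimension at most $\xi$, and the $\nu_j$ are linearly independent. Hence $\mu=\sum y_j\nu_j$ with real coefficients, and these are nonnegative by Lemma~\ref{Lem:measures}. By Lemma~\ref{Lem:upper} this applies to every limit point of $\ray$. So the limit set equals the simplex.

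By \eqref{Eq:good} we have $s_l\to0$, and then $u_l\to0$ by Lemma~\ref{Lem:ray}. All the points $m_l$ have the same image in moduli space, so $\ray$ is recurrent. Its ending lamination is therefore minimal and filling. By \eqref{Eq:follow} the distance from $Z_l$ to $\ray$ tends to zero. So for large $l$ the curves $\alpha_j^l$ form a Bers pants decomposition at a point of $\ray$. For fixed $j$ infinitely many of them are distinct, since $q_j^l\to\infty$ and $\nu_j\neq0$. Thus each $\nu_j$ is an ending measure. By the previous paragraph the $\nu_j$ span the whole cone of measures on the ending lamination, so they are its ergodic measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dim}]
Lemma~\ref{Lem:upper} bounds the dimension of every limit set by $\xi-1$, and the ray of Theorem~\ref{Thm:Ex} attains this bound.
\end{proof}

\end{document}
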